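\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The Average Size of a Connected Vertex Set]{A Short Proof of the Lower Bound on the Average Size of a Connected Vertex Set of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vince and Haslegrave proved independently that the connected induced subgraphs of a connected graph of order $n$ have average order at least $(n+2)/3$, and that only the path attains this value. Their result extended a theorem of Jamison on trees and settled a conjecture of Kroeker, Mol, and Oellermann. This note proves it, including the case of equality, by a single double count. The proof takes under a page and uses no induction and no earlier result.
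\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Throughout, $G$ is a finite, simple, connected graph whose vertex set $V$ has $n\geq 1$ elements. A nonempty set $U\subseteq V$ is a {\bf connected set} if the induced subgraph $G[U]$ is connected. Write $\mathcal C$ for the family of connected sets, and put
\[ N(G) = |\mathcal C|, \qquad S(G) = \sum_{U\in \mathcal C} |U|, \qquad A(G) = \frac{S(G)}{N(G)}. \]
Thus $A(G)$ is the average size of a connected set. The ratio $D(G) = A(G)/n$ is called the {\bf density}. For example, the path $P_n$ has $n-k+1$ connected sets of size $k$ for $1\leq k\leq n$, so
\begin{equation} \label{eq:path}
A(P_n) = \binom{n+2}{3} \Big / \binom{n+1}{2} = \frac{n+2}{3}.
\end{equation}
Our purpose is to give a short proof of the following theorem of Vince \cite{V} and Haslegrave \cite{H}.

\begin{theorem} \label{thm:main}
Every connected graph $G$ of order $n$ satisfies
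\[ A(G) \geq \frac{n+2}{3}, \]
and hence $D(G) > 1/3$. The equality $A(G) = (n+2)/3$ holds exactly when $G$ is a path.
\end{theorem}

The idea is to read the inequality as $n - A(G) \leq 2(A(G)-1)$. A connected set $U$ can be enlarged in at least $n-|U|$ ways by attaching a path to it, while a connected set $W$ can arise from such an enlargement in at most $2(|W|-1)$ ways.

Section~\ref{sec:lit} describes the earlier proofs. The two counts are made in Section~\ref{sec:up} (Lemma~\ref{lem:up}) and Section~\ref{sec:down} (Lemma~\ref{lem:down}), and they are compared in Section~\ref{sec:lb} to prove Theorem~\ref{thm:main}. Section~\ref{sec:more}, which is not needed for that proof, obtains two other known bounds by the same method. Section~\ref{sec:open} poses a question.

\section{Previous Results} \label{sec:lit}

For trees, Theorem~\ref{thm:main} is due to Jamison \cite{J}. Kroeker, Mol, and Oellermann \cite{KMO} studied $A(G)$ for cographs and conjectured the general statement, and together with Balodis \cite{B} they verified it for block graphs.

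The two proofs of the full theorem both delete a vertex and apply induction on $n$. Both first show, by a separate induction, that the connected sets containing a given vertex have average size at least $(n+1)/2$. The main difficulty then lies in choosing the vertex to delete. Vince \cite{V} allows it to be a cut-vertex, which leads to a case analysis of the block structure of $G$ and a separate treatment of graphs that are close to trees. Haslegrave \cite{H}, whose proof is the shorter, shows that for $n \geq 3$ some vertex that is not a cut-vertex lies in at least $2N(G)/(n+1)$ connected sets. This takes several pages of estimates on the lengths of paths in an auxiliary two-colored digraph. Cambie, Jooken, and Wagner \cite{CJW} later adapted these arguments to the subtrees, not necessarily induced, of a connected graph.

One ingredient of our proof comes from this earlier work. Producing distinct connected sets by attaching paths to a given one is a step in \cite[Sections 3 and 5]{V} and \cite[Lemma 2]{H}. Chen and Ma \cite[Section 3.1]{CM} also use it, and they tell the resulting sets apart by their farthest vertex, as we do in Lemma~\ref{lem:up}. What appears to be new is to apply this step to all connected sets at once and to bound how often each set is produced (Lemma~\ref{lem:down}). No vertex then has to be chosen.

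\section{The Number of Connected Sets With a Given Body} \label{sec:up}

\begin{definition}
Let $U \subsetneq W$ be connected sets. Call $U$ a {\bf body} of $W$ if $W\setminus U$ induces a path $y_1y_2\cdots y_k$, $k \geq 1$, in which $y_1$ is the only vertex with a neighbor in $U$. This path is the {\bf tail}, and $y_1$ is the {\bf joint}.
\end{definition}

\begin{lemma} \label{lem:up}
Each connected set $U$ is a body of at least $n-|U|$ connected sets.
\end{lemma}

\begin{proof}
For each vertex $x\notin U$, choose a shortest path $y_0y_1\cdots y_k$ from $U$ to $x$, where $y_0\in U$ and $y_k = x$. Then $y_i$ is at distance exactly $i$ from $U$. Hence $y_1\cdots y_k$ is an induced path outside $U$ in which only $y_1$ has a neighbor in $U$, and so $U$ is a body of the connected set $W_x = U\cup\{y_1,\dots,y_k\}$. Since $x$ is the unique vertex of $W_x$ farthest from $U$, the $n-|U|$ sets $W_x$ are distinct.
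\end{proof}

\section{The Number of Bodies of a Connected Set} \label{sec:down}

\begin{lemma} \label{lem:down}
Let $W$ be a connected set. If $G[W]$ is a path, then $W$ has exactly $2(|W|-1)$ bodies. Otherwise $W$ has at most $|W|$ bodies, and $|W| < 2(|W|-1)$.
\end{lemma}

\begin{proof}
If $G[W]$ is a path, then the bodies of $W$ are its nonempty proper initial and final segments, and there are $2(|W|-1)$ of these.

Suppose that $G[W]$ is not a path. Then $|W|\geq 3$, so $|W| < 2(|W|-1)$. It suffices to show that different bodies have different joints. Let $U$ be a body with joint $y$. The components of $G[W]-y$ are $U$ and, if it is nonempty, the rest of the tail. A second body $U'$ with joint $y$ would also be a component of $G[W]-y$, so it would be the rest of the tail. The tails of $U$ and $U'$ would then have vertex sets $U'\cup\{y\}$ and $U\cup\{y\}$. These are induced paths that start at $y$ and share no other vertex, and no edge joins $U$ to $U'$. Thus $G[W]$ would be a path, a contradiction.
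\end{proof}

\section{Proof of the Lower Bound} \label{sec:lb}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $b$ be the number of pairs $(U,W)$ of connected sets such that $U$ is a body of $W$. By Lemmas~\ref{lem:up} and~\ref{lem:down},
\begin{equation} \label{eq:count}
\sum_{U\in\mathcal C} \big(n-|U|\big) \;\leq\; b \;\leq\; \sum_{W\in\mathcal C} 2\big(|W|-1\big).
\end{equation}
Division by $N(G)$ gives $n-A(G)\leq 2(A(G)-1)$, that is, $A(G)\geq (n+2)/3$. If $G$ is not a path, then Lemma~\ref{lem:down} with $W=V$ shows that the second inequality in \eqref{eq:count} is strict, so $A(G) > (n+2)/3$. If $G$ is a path, then equality holds by \eqref{eq:path}.
\end{proof}

\section{Two Related Bounds} \label{sec:more}

For a nonempty set $H\subseteq V$, let $A(G,H)$ be the average size of the connected sets that contain $H$. For connected $H$, the next result is \cite[Theorem 3.1]{V}. The case $|H|=1$ is the bound on which both earlier proofs of Theorem~\ref{thm:main} rely.

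\begin{theorem} \label{thm:local}
If $G$ is a connected graph of order $n$ and $\emptyset \neq H\subseteq V$, then $A(G,H)\geq (n+|H|)/2$.
\end{theorem}

\begin{proof}
Count the pairs $(U,W)$ in which $U$ is a body of $W$ and $H\subseteq U$. By Lemma~\ref{lem:up}, each connected set $U\supseteq H$ is the first entry of at least $n-|U|$ pairs. Given $W$, the body $U$ is determined by its joint $y\in W\setminus H$, since it is the component of $G[W]-y$ containing $H$. So each connected set $W\supseteq H$ is the second entry of at most $|W|-|H|$ pairs. Therefore $n-A(G,H)\leq A(G,H)-|H|$.
\end{proof}

Now let $\mu(G)$ be the average order of the subgraphs of $G$, induced or not, that are trees. The following is the lower bound of Cambie, Jooken, and Wagner \cite{CJW}.

\begin{theorem} \label{thm:subtree}
If $G$ is a connected graph of order $n$, then $\mu(G)\geq (n+2)/3$, and equality holds exactly when $G$ is a path.
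\end{theorem}

\begin{proof}
Write $|T|$ for the order of a subtree $T$. Count the pairs $(T,T')$ of subtrees such that $T$ is a component of $T'-e$ for some edge $e$ of $T'$. Each $T'$ is the second entry of exactly $2(|T'|-1)$ pairs. Each $T$ is the first entry of at least $n-|T|$ pairs: attach to $T$ a shortest path to a vertex outside $T$, as in Lemma~\ref{lem:up}, and let $e$ be the first edge of that path. Therefore $n-\mu(G)\leq 2(\mu(G)-1)$.

Suppose that $G$ is not a path, and let $v$ be a leaf of a spanning tree $T'$. Then $T'$ is not an induced path of $G$, so it is not a shortest path. Thus $(\{v\},T')$ is a pair in addition to those just constructed, and the inequality is strict. If $G$ is a path, then $\mu(G)=A(G)$ and \eqref{eq:path} applies.
\end{proof}

\section{An Open Problem} \label{sec:open}

Lemma~\ref{lem:down} gives more than was used in \eqref{eq:count}. Let $\mathcal P$ be the family of sets of at least three vertices that induce paths. A connected set $W\notin\mathcal P$ has at most $|W|$ bodies, and a single vertex has none. Hence $b\leq S(G)-n+\sum_{W\in\mathcal P}(|W|-2)$. Together with the first inequality in \eqref{eq:count}, this yields
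\begin{equation} \label{eq:half}
2S(G)-nN(G) \;\geq\; n-\sum_{W\in\mathcal P}\big(|W|-2\big).
\end{equation}
Induced paths are thus the only obstacle to the bound $D(G)>1/2$. Vince \cite[Conjecture 1]{V} conjectured that this bound holds when $G$ has minimum degree at least $3$. In a recent preprint, Chen and Ma \cite{CM} prove the conjecture by induction, in the stronger form $2S(G)-nN(G)\geq n$.

\begin{question}
When $G$ has minimum degree at least $3$, can the count of bodies be refined so as to remove the sum from \eqref{eq:half}, giving a direct proof of the theorem of Chen and Ma?
\end{question}

\end{document}
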